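\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}

\title{\bf On the finiteness of limit cycles in three-dimensional competitive Lotka--Volterra systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every competitive Lotka--Volterra system
\[
 \dot x_i=r_ix_i(1-a_{i1}x_1-a_{i2}x_2-a_{i3}x_3),\qquad r_i,a_{ij}>0,\quad i=1,2,3,
\]
has finitely many limit cycles in the positive octant. This was known for systems without heteroclinic polycycles. We also prove that the number of limit cycles is locally bounded, as a function of the coefficients, in each of Zeeman's 33 classes. The main tool is a finite cyclicity theorem, valid in any dimension, for hyperbolic polycycles of Kolmogorov type with real eigenvalues. One degenerate polycycle is not covered by that theorem. For it we compute two quantities of Lyapunov type and show that they vanish together only if the system is integrable.
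\end{abstract}

\section{Introduction and main results}

This paper takes up a question left open by Xiao and Li \cite{XL} about the competitive Lotka--Volterra systems
\begin{equation}\label{LV}
 X_\mu\qquad \dot x_i=x_if_i(x),\quad f_i(x)=r_i\Big(1-\sum_{j=1}^3a_{ij}x_j\Big),\quad i=1,2,3,
\end{equation}
in the closed octant $\R^3_+$. All the coefficients are positive, and we rescale the variables so that $a_{ii}=1$. We write $A=(a_{ij})$ and $\mu=(r,A)\in\Lambda:=(0,+\infty)^9$. A \emph{limit cycle} is a periodic orbit that has a neighbourhood containing no other periodic orbit.

Hirsch \cite{Hirsch} showed that the nonzero orbits of \eqref{LV} are attracted to an invariant Lipschitz surface, the \emph{carrying simplex}. Zeeman \cite{Zeeman} divided the systems whose boundary singularities are hyperbolic into 33 classes, and periodic orbits occur in six of them \cite{vdDZ,Zeeman}. Examples with two, three and four limit cycles are given in \cite{HS,LuLuo,GY,YHX}. In the opposite direction, Xiao and Li proved that there are finitely many limit cycles if the system has no heteroclinic polycycle. Such polycycles exist for an open set of parameters, the best known being that of May and Leonard \cite{ML}. To our knowledge it has remained unknown whether limit cycles can accumulate on them. This is Dulac's problem for \eqref{LV}, and we solve it here.

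The dynamics on the carrying simplex is two-dimensional, but the planar finiteness theorems \cite{Ecalle,Ily84,Ily91} do not apply, because this surface need not be analytic. For the same reason one cannot invoke the uniform bound for planar polynomial vector fields in the recent preprint \cite{OpenAI}, or its consequences for generic smooth families \cite{Gulkanov}. We therefore study the polycycles in the ambient space, whose dimension turns out to be irrelevant.

\begin{defi}
A \emph{polycycle} $\Gamma$ of a vector field on $\R^n$ is the union of distinct singular points $q_1,\ldots,q_k$, its \emph{vertices}, and orbits $\Gamma_1,\ldots,\Gamma_k$, its \emph{connections}, where $\Gamma_i$ goes from $q_i$ to $q_{i+1}$. Indices are taken modulo $k$. A periodic orbit close to $\Gamma$ is \emph{simple} if it meets a small transverse section to $\Gamma_1$ exactly once.
\end{defi}

\begin{defi}
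A polycycle $\Gamma$ of $X_{\mu_0}$ has \emph{finite cyclicity} in a family $\{X_\mu\}$ if there are a neighbourhood of $\Gamma$ and a number $\kappa$ such that, for all $\mu$ near $\mu_0$, that neighbourhood contains at most $\kappa$ simple limit cycles of $X_\mu$.
\end{defi}

We consider a family $\{X_\mu\}$ of vector fields on an open subset of $\R^n$, jointly analytic in the point and in $\mu\in\R^N$, and a polycycle $\Gamma$ of $X_{\mu_0}$. Our hypotheses are the following.
\begin{enumerate}
\item[\bf H1] Each vertex is hyperbolic and has a one-dimensional unstable manifold. The eigenvalues at its continuation are real and can be labelled as analytic functions of $\mu$ near $\mu_0$.
\item[\bf H2] For $i=1,\ldots,k-1$ there is a coordinate hyperplane $\Pi_i$, invariant for all $\mu$, that contains $\Gamma_i$ but contains neither $\Gamma_{i-1}$ nor $\Gamma_{i+1}$.
\end{enumerate}
Nothing is required of the last connection, which may break as $\mu$ varies. In particular {\bf H2} is void for a homoclinic loop.

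\begin{bigtheo}\label{thmA}
A polycycle satisfying {\bf H1} and {\bf H2} has finite cyclicity.
\end{bigtheo}

Our main result concerns \eqref{LV}. We write $\one=(1,1,1)$.

\begin{bigtheo}\label{thmB}
Let $\mu_0=(r,A)\in\Lambda$.
\begin{enumerate}[$(a)$]
\item The system $X_{\mu_0}$ in \eqref{LV} has finitely many limit cycles in $\R^3_+$.
\item Suppose that $Ax=\one$ has no solution on the boundary of $\R^3_+$ and that no row of $A$ equals~$\one$. Then the number of limit cycles of $X_\mu$ is bounded for $\mu$ in a neighbourhood of $\mu_0$.
\end{enumerate}
\end{bigtheo}

The assumptions in $(b)$ hold whenever the boundary singularities are hyperbolic. The number of limit cycles is thus bounded on every compact subset of each of Zeeman's classes. The bound is not explicit, and we do not prove that a single bound works on the whole of~$\Lambda$. In Theorem~\ref{thmA} we allow resonances, multiple eigenvalues and continua of periodic orbits. Nonreal eigenvalues have to be excluded because of Shilnikov's saddle-focus loop \cite{Shil}.

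The method comes from the work of Mar\'{\i}n and Villadelprat \cite{MV} on the boundary polycycle of planar Kolmogorov systems, extended to other planar persistent polycycles in \cite{QS}. They expand the displacement map with a remainder that is flat uniformly in the parameters, and they treat its first three coefficients as Lyapunov quantities. These coefficients are computed with an incomplete Mellin transform, which inverts the operator $s\partial_s-\alpha$. We need expansions of every order and in higher dimension, and we get them by using products of these operators to define the expansion. To show that finitely many coefficients suffice we combine the Bautin ideal with Ilyashenko's quasianalyticity argument \cite{Ily84}, as Roussarie \cite{Rou89} did for planar saddle loops. For planar hyperbolic polycycles see also Mourtada's preprint \cite{Mou}, and for loops of finite codimension in $\R^3$ see \cite{RR}.

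Section~\ref{secA} contains the proof of Theorem~\ref{thmA}. In Section~\ref{secB} we list the polycycles of \eqref{LV} that can be approached by periodic orbits. All but one satisfy {\bf H1} and {\bf H2}. We treat the exception by computing two Lyapunov quantities, and then we deduce Theorem~\ref{thmB}.

\section{Proof of Theorem \ref{thmA}}\label{secA}

We take $\mu_0=0$ and use the variable $T=-\log s$, where $s$ is the distance to a stable manifold. Both $T$ and $\mu$ are allowed to be complex. For $C\geqslant1$ we define
\begin{align*}
 \D_C&=\big\{(T,\mu):\ \re T>C\big(1+\log(1+|T|)+|\mu||T|\big)\big\},\\
 \mathcal S_C&=\big\{(T,\mu):\ \re T>C(1+|\im T|),\ |\mu|<1/C\big\}.
\end{align*}
We call $\mathcal S_C$ a \emph{sector}. Every $\D_C$ contains a sector. Given $K,\varepsilon>0$, for $C$ large enough we have
\begin{equation}\label{absorb}
 (1+|T|)^Ke^{K|\mu||T|}\leqslant e^{\varepsilon\re T}\quad\text{on }\D_C.
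\end{equation}
The symbol $O(e^{-LT})$ denotes a function bounded by a constant times $e^{-L\re T}$. Unless another domain is specified, the bound is understood to hold on some sector. By Cauchy's inequalities such bounds can be differentiated. The letter $K$ stands for positive constants, and an \emph{analytic germ} is a germ at $\mu=0$ that is real for real $\mu$.

\begin{defi}
An \emph{Euler operator} is a product $Q=\prod_{j=1}^m(\partial_T+\nu_j(\mu))$, where the \emph{exponents} $\nu_j$ are analytic germs. A \emph{principal part} is a holomorphic function $P(T;\mu)$ annihilated by an Euler operator. A function $F$, holomorphic on a sector, is \emph{expandable} if for every $L$ there is a principal part $P$ with $F-P=O(e^{-LT})$.

We write $F\in\A$ if $F$ is expandable, is real for real arguments, and is holomorphic and bounded on some $\D_C$. We write $F\in\A^0$ if in addition $F=O(e^{-cT})$ on some $\D_C$, for some $c>0$.
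\end{defi}

Principal parts are the sums of powers of $s$ and compensators that occur in \cite{MV}. They form a ring, since the exponents of a product are sums of exponents of the factors. This ring is stable under $\partial_T$. It is also stable under $\partial_{\mu_i}$, because $QP=0$ implies $Q^2\partial_{\mu_i}P=0$. Hence expandability is preserved by differentiation and by multiplication by $e^{\nu(\mu)T}$, and the bounded expandable functions form a ring.

\begin{lem}\label{split}
Let $Q$ be an Euler operator and let $L$ be different from all the $\nu_j(0)$. If $QF=O(e^{-LT})$, then $F=P+O(e^{-LT})$, where $P$ is annihilated by the product of those factors of $Q$ that have $\nu_j(0)<L$.
\end{lem}

\begin{proof}
Let $g=O(e^{-LT})$. If $\nu(0)>L$, every holomorphic solution of $(\partial_T+\nu)G=g$ is $O(e^{-LT})$ on a smaller sector, by variation of constants along the segment from a fixed real point to $T$. So these factors can be removed from $Q$. If $\nu(0)<L$, the same equation has the solution
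\begin{equation}\label{mellin}
 G(T)=-\int_0^\infty e^{\nu\tau}g(T+\tau)\,d\tau=O(e^{-LT}),
\end{equation}
which in the variable $s$ is an incomplete Mellin transform. Applying \eqref{mellin} once for each remaining factor we get $R=O(e^{-LT})$ with $QR=QF$, and we put $P=F-R$.
\end{proof}

The definition and Lemma~\ref{split} make sense, with the same proof, for functions with values in a Banach space. A vector function belongs to $\A$ or $\A^0$ if its components do.

\begin{lem}\label{closure}
The following assertions hold.
\begin{enumerate}[$(a)$]
\item Let $F(T;\kappa)\in\A$, with parameter $\kappa$. Let $\lambda(\mu)$, $b(\mu)$ and $\kappa(\mu)$ be analytic germs with $\lambda(0)>0$ and $\kappa(0)=0$, and let $r(T;\mu),\rho(T;\mu)\in\A^0$. Then $F(\lambda T+b+r;\kappa+\rho)$ belongs to $\A$, and to $\A^0$ if $F$ does.
\item Let $Y(T;\mu,y)\in\A^0$, with parameter $(\mu,y)$, take values in the space of the variable $y$. Then there is $\eta(T;\mu)\in\A^0$ such that, for real $T$ large and real $(\mu,y)$ small, $y=Y(T;\mu,y)$ holds if and only if $y=\eta(T;\mu)$.
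\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ On $\D_{C'}$ with $C'$ large, the new arguments $(\tilde T,\tilde\kappa)$ satisfy
\[
 |\tilde T-\lambda(0)T|+|\tilde\kappa||\tilde T|\leqslant K(1+|\mu||T|).
\]
So they lie in any prescribed $\D_C$, and $\re\tilde T\geqslant\frac12\lambda(0)\re T$. This gives the required bounds. On a sector, Taylor's formula gives
\[
 F(\tilde T;\tilde\kappa)=\sum_{|j|<M}\frac{1}{j!}\,\partial^jF(\lambda T+b;\kappa)\,(r,\rho)^j+O(e^{-McT}),
\]
with $c>0$ independent of $M$. The substitution $(T,\kappa)\mapsto(\lambda T+b,\kappa(\mu))$ preserves principal parts, so each term of the sum is expandable. Since $M$ is arbitrary, the composition is expandable.

$(b)$ Let $(T,\mu)\in\D_{C'}$ with $C'$ large. Then $Y$ is defined and is $O(e^{-cT})$ for $|y|\leqslant 2/(1+|T|)$. By \eqref{absorb} and Cauchy's inequalities, $Y$ maps the ball $|y|\leqslant1/(1+|T|)$ into itself with Lipschitz constant at most $e^{-c\re T/2}$. Its fixed point $\eta$ is the limit of the sequence $\eta_0=0$, $\eta_{j+1}=Y(T;\mu,\eta_j)$. Each $\eta_j$ is in $\A^0$ by $(a)$, and $\eta-\eta_j=O(e^{-jcT/2})$. Thus $\eta\in\A^0$. Any small real solution of $y=Y$ is $O(e^{-cT})$, so it lies in that ball and equals $\eta$.
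\end{proof}

Part $(a)$ applies in particular when $F$ does not depend on $T$, that is, to analytic functions of elements of $\A^0$. The next result bounds the number of zeros.

\begin{theo}\label{zeros}
Let $F\in\A$. There are $m$ and $T_0$ such that, for every small real $\mu$, the function $F(\,\cdot\,;\mu)$ either vanishes identically or has fewer than $m$ zeros in $(T_0,+\infty)$.
\end{theo}

\begin{proof}
We call $(L,Q,P)$ a \emph{truncation} if $QP=0$, all the exponents of $Q$ satisfy $\nu_j(0)<L$, and $F-P=O(e^{-LT})$. By Lemma~\ref{split} there are truncations with $L$ arbitrarily large. To each one we attach the ideal of $\C\{\mu\}$ generated by the germs $\partial_T^jP(0;\mu)$, $j\geqslant0$. It contains $P(T;\cdot\,)$ for every $T$.

\smallskip\noindent\emph{Step 1: the ideals increase with $L$.} Let $(L',Q',P')$ be another truncation, with $L'\geqslant L$. Write $Q'=Q_1Q_2$, where $Q_1$ collects the factors with $\nu_j(0)<L$. Since $Q_1$ and $Q_2$ are coprime at $\mu=0$, there are $U_1,U_2\in\C\{\mu\}[\partial_T]$ with $U_1Q_1+U_2Q_2=1$. The function $U_1Q_1P'$ is annihilated by $Q_2$, so it is $O(e^{-(L-\varepsilon)T})$ for every $\varepsilon>0$. Then $P-U_2Q_2P'$ satisfies the same bound. It is annihilated by $QQ_1$, whose exponents are smaller than $L$, so it is zero. This gives the inclusion of the ideals.

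As $\C\{\mu\}$ is Noetherian, we can fix a truncation $(L,Q,P)$ whose ideal $I$ contains all the others. We may assume that $Q$ has order $m\geqslant1$. Put
\[
 F_0=F,\qquad F_j=(\partial_T+\nu_j)F_{j-1},\qquad g=F_m=QF,
\]
and define $P_j$ and $R_j$ in the same way from $P$ and $R=F-P$. The ideal $I$ is generated by the components of $c(\mu)=(P_0,\ldots,P_{m-1})(0;\mu)$.

Fix $T_1$ large. Let $\mathcal B$ be the Banach space of continuous functions on $[T_1,+\infty)$ with finite norm $\|h\|=\sup e^{LT}|h(T)|$. Since $g=QR$, the map $\mu\mapsto g_\mu=g(\,\cdot\,;\mu)$ is bounded and holomorphic into $\mathcal B$ near $\mu=0$.

\smallskip\noindent\emph{Step 2: $\|g_\mu\|\leqslant K|c(\mu)|$ near $\mu=0$.} Let $\mathfrak m$ be the maximal ideal of $\C\{\mu\}$ and let $\xi$ be a linear form that vanishes on $I+\mathfrak m^l$. It is a finite combination of derivatives at $\mu=0$. By Cauchy's inequalities on balls of radius $1/(1+|T|)$, the function $\xi F(T)$ is holomorphic and $O((1+|T|)^l)$ on a domain
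\[
 \Omega=\big\{\re T>C\big(1+\log(1+|T|)\big)\big\}.
\]
For every truncation we have $\xi P'=0$, and hence $\xi F=O(e^{-L'T})$ on the real axis. If $K$ is large, $w\mapsto w+K\sqrt{w+1}$ maps the half-plane $\re w\geqslant0$ into $\Omega$. Therefore
\[
 (1+w)^{-l}\,\xi F\big(w+K\sqrt{w+1}\big)
\]
is bounded on that half-plane and decays faster than any exponential on the real axis. By the Phragm\'en--Lindel\"of principle it vanishes identically (see \cite{Ily84}). So $\xi F=0$.

The forms $\xi$ under consideration are stable under multiplication of the argument by a germ. Hence $\xi g=0$ as well. It follows that for each $\chi\in\mathcal B^*$ the germ $\chi(g_\mu)$ lies in $\bigcap_l(I+\mathfrak m^l)$, which equals $I$ by Krull's theorem. In particular $|\chi(g_\mu)|\leqslant K_\chi|c(\mu)|$ on a neighbourhood of $0$ that may depend on $\chi$.

If the claim were false, there would be $\mu_i\to0$ with $\|g_{\mu_i}\|>i|c(\mu_i)|$. The sequence $i\,g_{\mu_i}/\|g_{\mu_i}\|$ would then be weakly bounded but not bounded, contradicting the Banach--Steinhaus theorem.

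\smallskip\noindent\emph{Step 3: the zeros.} Let $\mu$ be real and small, so that $\nu_j(\mu)\leqslant L-2\varepsilon$ for a fixed $\varepsilon>0$. Suppose that $F(\,\cdot\,;\mu)$ has $m$ zeros in $(T_0,+\infty)$, where $T_0\geqslant T_1$. By Rolle's theorem there are $T_0<\tau_0\leqslant\cdots\leqslant\tau_{m-1}$ with $F_j(\tau_j)=0$. We have
\[
 F_{j-1}(T)=-\int_T^{\tau_{j-1}}e^{\nu_j(\tau-T)}F_j(\tau)\,d\tau,\qquad
 R_{j-1}(T)=-\int_T^{\infty}e^{\nu_j(\tau-T)}R_j(\tau)\,d\tau,
\]
and $F_m=R_m=g$. Descending induction on $j$ gives
\[
 |F_j(T)|+|R_j(T)|\leqslant K\|g_\mu\|e^{-LT}\quad\text{for }T_1\leqslant T\leqslant\tau_j,
\]
with $K$ independent of $\mu$, $T_0$ and the $\tau_j$. Hence $|P_j(T_0)|\leqslant K\|g_\mu\|e^{-LT_0}$ for $j<m$.

The vector $(P_0,\ldots,P_{m-1})$ solves a triangular linear system with constant coefficients and eigenvalues $-\nu_j$. Integrating it back to $T=0$ and using Step 2, we obtain
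\[
 |c(\mu)|\leqslant Ke^{(L-\varepsilon)T_0}\|g_\mu\|e^{-LT_0}\leqslant Ke^{-\varepsilon T_0}|c(\mu)|.
\]
For $T_0$ large this forces $c(\mu)=0$. Then $P$, $g$ and $R$ vanish for this value of $\mu$, and so does~$F$.
\end{proof}

We turn to the Dulac map. Consider the system
\begin{equation}\label{local}
 \dot u=u,\qquad \dot v=-B(u,v;\mu)v,\qquad (u,v)\in\R\times\R^{n-1}.
\end{equation}
We assume that the real analytic matrix $B$ is holomorphic and bounded for $|u|,|v|<3$ and $\mu$ small, and that $\re\langle Bw,w\rangle\geqslant a|w|^2$ there for all $w\in\C^{n-1}$, with $a\in(0,1]$. We also assume that the eigenvalues $\beta_j(\mu)$ of $B_0=B(0,0;\mu)$ are analytic germs. Let $v_0(\mu)$ be an analytic germ with $|v_0|<1$. The orbit that starts at $(e^{-T},v_0)$ reaches $\{u=1\}$ at time $T$, at a point $(1,V(T;\mu))$.

\begin{prop}\label{dulac}
In this setting the following assertions hold.
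\begin{enumerate}[$(a)$]
\item $V\in\A^0$.
\item Let $g(u,v;\mu)$ be real analytic, and holomorphic and bounded on the same domain as $B$, with $g(0,0;\mu)=0$. Then the integral $\int_0^Tg\,dt$ along the above orbit extends holomorphically to some $\D_C$. It equals $G(\mu)+O(e^{-cT})$ there, for an analytic germ $G$ and some $c>0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $|u|<2$ and $(T,\mu)\in\D_C$ we solve
\[
 \frac{dv}{d\tau}=-B(ue^{\tau-T},v;\mu)v,\qquad v(0)=v_0,
\]
along the polygonal path with vertices $0$, $\frac12\re T$, $\frac12\re T+i\im T$ and $T$. On the two horizontal segments $|v|$ decreases at rate at least $a$. So the vertical segment is reached with $|v|\leqslant e^{-a\re T/2}$, and on it $|ue^{\tau-T}|\leqslant2e^{-\re T/2}$.

Since $\im\beta_j(\mu)=O(|\mu|)$, a unitary triangularisation of $B_0$ and \eqref{absorb} give
\[
 \|e^{i\theta B_0}\|\leqslant K(1+|T|)^ne^{K|\mu||T|}\leqslant e^{a\re T/8}\quad\text{for real $\theta$ with $|\theta|\leqslant|T|$}.
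\]
By variation of constants, the maximum $M$ of $|v|$ on an initial part of the vertical segment satisfies
\[
 M\leqslant e^{-3a\re T/8}+K|T|e^{a\re T/8}\big(e^{-\re T/2}+M\big)M.
\]
For $C$ large, continuity then yields $M\leqslant2e^{-3a\re T/8}$. Thus the solution exists along the whole path, and
\begin{equation}\label{decay}
 |v(\tau)|\leqslant2e^{-a'\re\tau},\qquad a'=3a/8.
\end{equation}

Let $\Phi(T,u)=v(T)$. A small deformation of the path does not change the value at its endpoint, so $\Phi$ is holomorphic. We have $V=\Phi(T,1)$, and $\Phi=O(e^{-a'T})$ on $\D_C$. Moreover
\begin{equation}\label{pde}
 (\partial_T+\mathcal L)\Phi=N(u,\Phi),\qquad\text{where }\mathcal L=u\partial_u+B(u,0;\mu)
\end{equation}
and $N(u,v)=\big(B(u,0;\mu)-B(u,v;\mu)\big)v=O(|v|^2)$.

To prove $(a)$ we show that $\Phi$ is expandable as a function with values in the space of bounded holomorphic functions of $u$ on $|u|<2$. Suppose that $\Phi=P+O(e^{-LT})$ for a principal part $P$ and some $L\geqslant a'$. This is true for $P=0$ and $L=a'$. Put $L_1=L+a'$. Since $P=O(e^{-a'T})$, the function $N(u,\Phi)$ differs by $O(e^{-L_1T})$ from a Taylor polynomial of $N$ evaluated at $P$. The latter is annihilated by an Euler operator $Q_1$. So \eqref{pde} gives
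\[
 (\partial_T+\mathcal L)Q_1\Phi=O(e^{-L_1T}).
\]
Fix an integer $l>L_1+2\sup\|B\|$. On polynomials in $u$ modulo $u^l$, the operator $\mathcal L$ has the eigenvalues $i+\beta_j$ with $0\leqslant i<l$. Let $Q_2$ be the Euler operator with these exponents, and write
\[
 Q_2Q_1\Phi=J+u^l\Psi,
\]
where $J$ is a polynomial in $u$ of degree less than $l$. By the Cayley--Hamilton theorem, $Q_2$ is a multiple of $\partial_T+\mathcal L$ on that quotient. Hence $J=O(e^{-L_1T})$. The maximum principle then gives
\[
 (\partial_T+\mathcal L+l)\Psi=O(e^{-L_1T}).
\]
We integrate this equation along the characteristic $\tau\mapsto(\tau,ue^{\tau-T})$, with $\tau$ on the segment from a fixed real point to $T$. By the choice of $l$ we get $\Psi=O(e^{-L_1T})$ on a smaller sector. Thus $Q_2Q_1\Phi=O(e^{-L_1T})$, and Lemma~\ref{split} gives an expansion of $\Phi$ to order $L+a'/2$. Induction proves $(a)$.

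For $(b)$ we take $u=1$ and integrate along the same path. Let $v^0(\tau)$ be the solution on $\{u=0\}$ with $v^0(0)=v_0$, and fix a small $\theta>0$. On the initial piece $[0,\theta\re T]$, Gronwall's lemma gives $|e^{\tau-T}|+|v-v^0|\leqslant Ke^{-\re T/2}$. On the final piece, from $T-\theta\re T$ to $T$, the vector $v$ is exponentially small by \eqref{decay}. In between, both $e^{\tau-T}$ and $v$ are exponentially small, and the length of the path is at most $2|T|$. In view of \eqref{absorb}, this proves $(b)$ with
\[
 G(\mu)=\int_0^\infty g(0,v^0(\tau);\mu)\,d\tau+\int_0^1g(u,0;\mu)\frac{du}{u}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Near each vertex $q_i$ we straighten the local stable and unstable manifolds, which are analytic and depend analytically on $\mu$. We then divide the vector field by a positive analytic function, choose an adapted scalar product and rescale. By {\bf H1} this gives a system of the form \eqref{local}, with $\Gamma_i$ leaving along $u>0$.

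As entry section we take $\{(s,v_i(\mu)+E_iy):s\in\R,\ y\in\R^{n-2}\}$. Here $(0,v_i(0))\in\Gamma_{i-1}$, and $E_i$ parametrises a hyperplane of the $v$-space transverse to the flow. We choose $v_i(\mu)$ so that the unstable manifold of $q_{i-1}$ meets the section at a point with $y=0$. A periodic orbit close to $\Gamma$ must enter with $s>0$, and we write $s=e^{-T}$.

We apply Proposition~\ref{dulac} with $(\mu,y)$ as the parameter. The transition from $\{u=1\}$ to the next entry section is a local analytic diffeomorphism. So, by Lemma~\ref{closure}, the coordinates $(s',y')$ of the next entry point satisfy
\begin{equation}\label{general}
 s'\in\A,\qquad y'\in\A^0.
\end{equation}

For $i<k$ we can say more. Let $\Pi_i=\{x_j=0\}$ and write $\dot x_j=x_jf_j$. The numbers $f_j(q_i)$ and $f_j(q_{i+1})$ are eigenvalues. By {\bf H2}, $x_j$ is nonzero on $\Gamma_{i-1}$ and on $\Gamma_{i+1}$, so $f_j(q_i)<0<f_j(q_{i+1})$. Hence the local stable manifold of $q_{i+1}$ is $\Pi_i$ for all small $\mu$. It follows that, on the exit section of $q_i$, the function $s'$ is the product of $x_j$ and a nonvanishing analytic function.

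In the time of \eqref{local} we have $\dot x_j=x_j(-\lambda_i(\mu)+g)$, with $\lambda_i(0)>0$ and $g(0,0;\mu)=0$. Also $x_j\neq0$ at the entry section of $q_i$. Proposition~\ref{dulac} therefore gives
\[
 s'=\Delta_i(\mu,y)\,e^{-\lambda_iT}(1+\rho_i),
\]
where $\Delta_i$ is analytic, $\Delta_i(0,0)\neq0$, and $\rho_i=O(e^{-cT})$ on some $\D_C$. Since $s'$ is expandable, so is $\rho_i$, and thus $\rho_i\in\A^0$. If $\Delta_i(0,0)<0$ there are no periodic orbits close to $\Gamma$. Otherwise the next value of $T$ is
\begin{equation}\label{nextT}
 T'=\lambda_iT-\log\Delta_i(\mu,y)-\log(1+\rho_i).
\end{equation}

Now we start at the entry section of $q_1$ with coordinates $(T,y)$. By \eqref{general}, \eqref{nextT} and Lemma~\ref{closure}$(a)$, the coordinates at the entry section of $q_i$, for $2\leqslant i\leqslant k$, satisfy
\[
 T_i-\lambda_1\cdots\lambda_{i-1}T-b_i(\mu,y)\in\A^0,\qquad y_i\in\A^0,
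\]
for some analytic germ $b_i$. At the last vertex we use only \eqref{general}. The return map thus has the form $(S,Y)$ with $S\in\A$ and $Y\in\A^0$. Lemma~\ref{closure}$(b)$ solves the equation $y=Y(T;\mu,y)$ as $y=\eta(T;\mu)$.

Distinct simple periodic orbits close to $\Gamma$ consequently give distinct large zeros of the displacement map
\[
 \mathscr D(T;\mu)=S\big(T;\mu,\eta(T;\mu)\big)-e^{-T},
\]
which belongs to $\A$. If $\mathscr D(\,\cdot\,;\mu)\equiv0$, none of these orbits is isolated. Otherwise Theorem~\ref{zeros} bounds their number.
\end{proof}

\section{Application: proof of Theorem \ref{thmB}}\label{secB}

From now on $X_\mu$ is the system \eqref{LV}. We use the following properties of its carrying simplex $\Sigma=\Sigma_\mu$, see \cite{Hirsch,Zeeman}. It is a compact invariant subset of $[0,1]^3$ that contains every compact invariant subset of $\R^3_+\setminus\{0\}$. Radial projection is a homeomorphism from $\Sigma$ onto the standard simplex. Finally, no two points of $\Sigma$ differ by a vector with three positive coordinates. So, if $e$ is any such vector, the projection $\pi$ along $e$ is injective on $\Sigma_\mu$, and its inverse is Lipschitz uniformly in $\mu$.

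The corners of $\Sigma$ are the singular points $R_1,R_2,R_3$ at distance one from the origin on the axes. We call the coordinate plane spanned by $R_i$ and $R_j$ the \emph{face} $ij$, and its intersection with $\Sigma$ an \emph{edge}. Unless $a_{ij}=a_{ji}=1$, the classical description of two competing species gives three possibilities, up to exchanging $i$ and $j$.
\begin{itemize}
\item If $a_{ij},a_{ji}<1$, the edge consists of two orbits that go from $R_i$ and $R_j$ to a hyperbolic sink of the face.
\item If $a_{ij},a_{ji}>1$, it consists of two orbits that go from a hyperbolic saddle of the face to $R_i$ and~$R_j$.
\item If $a_{ji}\leqslant1\leqslant a_{ij}$, it consists of one orbit that goes from $R_i$ to $R_j$.
\end{itemize}
We call the sinks and saddles in this list \emph{planar} singular points.

Periodic orbits lie in the open octant. Integrating $\dot x_i/x_i$ over a period shows that the time average of a periodic orbit is a positive solution of $Ax=\one$. We will reduce the proof to the case in which
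\begin{equation}\label{standing}
 \det A\neq0\quad\text{and}\quad p:=A^{-1}\one\text{ has positive coordinates.}
\end{equation}
Under \eqref{standing} the functions $f_1,f_2,f_3$ do not all vanish at any boundary point. Moreover $a_{ij}=a_{ji}=1$ is impossible, since $Ap=\one$ would then force two rows of $A$ to coincide. So there are finitely many singular points.

The first lemma is the argument of Fran\c{c}oise and Pugh \cite{FP}.

\begin{lem}\label{short}
For each $T_*>0$, the number of limit cycles of $X_\mu$ with period at most $T_*$ is locally bounded in $\mu$.
\end{lem}

\begin{proof}
The cube $[0,1]^3$ is positively invariant. Let $\varphi$ be the flow and let $U\subset\Lambda$ be a closed ball. The set of all $(\mu,x,t)\in U\times[0,1]^3\times[0,T_*]$ with $\varphi_t(x;\mu)=x$ is compact and semianalytic. By Gabrielov's theorem \cite{Gab}, its fibres over $\mu$ have a bounded number of connected components. If $\gamma$ is a limit cycle of period $t\leqslant T_*$, then $\gamma\times\{t\}$ is one of these components.
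\end{proof}

\begin{prop}\label{limits}
Assume that $\mu_0$ satisfies \eqref{standing}. Let $\mu_m\to\mu_0$ and let $\gamma_m$ be periodic orbits of $X_{\mu_m}$ whose periods tend to infinity. Then a subsequence converges in the Hausdorff distance to a polycycle $\Gamma$ of $X_{\mu_0}$, and its terms are eventually simple. After a permutation of the coordinates, one of the following holds.
\begin{enumerate}[$(a)$]
\item $\Gamma$ has vertices $q,R_1,q'$, where $q$ is the saddle of the face $13$ and $q'$ is the sink of the face $12$. It satisfies {\bf H1} and {\bf H2}.
\item $\Gamma$ is the boundary of $\Sigma$, with vertices $R_1,R_2,R_3$. It satisfies {\bf H1} and {\bf H2}.
\item $\Gamma$ is the boundary of $\Sigma$, with vertices $R_1,R_2,R_3$, and
\[
 a_{31}=a_{32}=1,\qquad a_{13}<1<a_{23},\qquad a_{21}<1<a_{12}.
\]
\end{enumerate}
There are only finitely many such polycycles.
\end{prop}

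\begin{proof}
We pass to subsequences without further mention. The origin is a source uniformly in $m$, so the limit $\Gamma$ is a compact connected invariant subset of $\Sigma_{\mu_0}$. Its convex hull contains $p$, which is the limit of the time averages. The Jacobian matrix $J$ at $p$ has negative entries. We take for $e$ its positive eigenvector, given by Perron's theorem.

\smallskip\noindent\emph{Step 1: transverse sections.} At a regular point of $\Gamma$ the vector field is not parallel to $e$. So there is a small transverse disc through that point lying in a plane parallel to $e$, and $\pi$ maps this disc to a segment. Since $\pi^{-1}$ is uniformly Lipschitz on $\Sigma_{\mu_m}$, the Jordan curve $\pi\gamma_m$ crosses a short piece of this segment always in the same direction. It therefore crosses it only once.

Thus $\gamma_m$ and $\Gamma$ meet each such small section exactly once. If $\Gamma$ contained a periodic orbit, $\gamma_m$ would close after following it for one turn, and the periods would be bounded. Hence no regular point is a limit point of an orbit in $\Gamma$. Every regular orbit in $\Gamma$ then joins two singular points, and we call it a connection.

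\smallskip\noindent\emph{Step 2: $p\notin\Gamma$.} Let $\bar J$ be the invertible map induced by $J$ on $\R^3/\R e$, and let $p_m\to p$ be the interior singular point of $X_{\mu_m}$. For $x\in\Sigma_{\mu_m}$ we have
\begin{equation}\label{nearp}
 \pi X_{\mu_m}(x)=\bar J\,\pi(x-p_m)+o\big(|\pi(x-p_m)|\big)\quad\text{as $x\to p$ and $m\to\infty$}.
\end{equation}
The point $\pi p_m$ is the only zero of the projected vector field inside $\pi\gamma_m$. It must have index one, so $\det\bar J>0$.

If $\operatorname{tr}\bar J\neq0$, then \eqref{nearp} provides a quadratic Lyapunov function on a fixed neighbourhood of $\pi p_m$, and $\gamma_m$ stays away from $p$. If $\operatorname{tr}\bar J=0$, then by \eqref{nearp} an orbit passing close enough to $p$ makes a full turn around $\pi p_m$ in bounded time. The Jordan curve $\pi\gamma_m$ crosses a short ray issuing from $\pi p_m$ only once, so it would close after that turn. In both cases $p\notin\Gamma$.

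In particular $\Gamma$ is not a single point. After following a connection that ends at a singular point, $\gamma_m$ leaves a small ball around that point along a connection that starts there. We call the latter the \emph{successor}. By the same argument in reversed time, every singular point in $\Gamma$ has both an incoming and an outgoing connection. If taking successors brings us back to the first connection, then $\gamma_m$ has closed by Step 1, and we have found all of $\Gamma$.

\smallskip\noindent\emph{Step 3: connections at the corners lie in the edges.} Suppose that a connection in the open octant tends to $R_1$ as $t\to\sigma\infty$, where $\sigma=\pm1$. Then $\sigma f_2(R_1)$ and $\sigma f_3(R_1)$ are nonpositive, and they are not both zero. Say $\sigma f_2(R_1)<0$, so that $x_2$ decays exponentially along this connection.

Another connection tends to $R_1$ as $t\to-\sigma\infty$. It must lie in the face $13$, which gives $\sigma f_3(R_1)\geqslant0$. Hence $f_3(R_1)=0$, that is, $a_{31}=1$. Then
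\[
 \frac{d}{dt}\Big(\frac{\log x_3}{r_3}-\frac{\log x_1}{r_1}\Big)=(a_{13}-1)x_3+(a_{12}-a_{32})x_2 .
\]
The function in parentheses tends to $-\infty$ as either connection approaches $R_1$. The first connection thus gives $\sigma(a_{13}-1)<0$, and the second gives $\sigma(a_{13}-1)>0$. This is a contradiction.

\smallskip\noindent\emph{Step 4: the list.} Let $q\in\Gamma$ be a planar singular point in $\{x_j=0\}$, so that $f_j(q)\neq0$. If $q$ is a sink of its face, its outgoing connection is interior. Then $f_j(q)>0$, and that connection is the only branch of the unstable manifold of $q$ in the octant. If $q$ is a saddle of its face, its incoming connection is interior and $f_j(q)<0$.

Suppose that $\Gamma$ has an interior connection. It then goes from a planar sink $q'$ to a planar saddle $q$. We label the coordinates so that $q=(\xi_1,0,\xi_3)$ and the successor ends at $R_1$. By Step 3 the next connection leaves $R_1$ in the face $12$, so $a_{21}\leqslant1$. We have $\xi_1+\xi_3<1$ because $a_{13}>1$, and $a_{21}\xi_1+a_{23}\xi_3>1$ because $f_2(q)<0$. Therefore $a_{23}>1$, and the face $23$ has no planar sink. So $q'$ lies in the face $12$, the connection leaving $R_1$ ends at $q'$, and the cycle closes. Here $a_{21}<1<a_{31}$, so $R_1$ is a hyperbolic saddle. This is case $(a)$, with the interior connection as the last one.

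If there is no interior connection, then $\Gamma$ contains no planar singular point. So $\Gamma$ is the boundary of $\Sigma$, which we may assume to be oriented as $R_1\to R_2\to R_3$. The time that $\gamma_m$ spends away from the corners is bounded, and hence $p_1+p_2+p_3=1$. Thus $\sum_j(a_{ij}-1)p_j=0$ for each $i$. It follows that the two off-diagonal entries of each row of $A$ are either both equal to $1$ or both different from~$1$. If no row equals $\one$, the corners are hyperbolic and we are in case $(b)$. Otherwise exactly one row equals $\one$, since $\det A\neq0$, and a cyclic permutation gives case $(c)$.

In cases $(a)$ and $(b)$ hypothesis {\bf H2} is immediate. As for {\bf H1}, the eigenvalues at $R_i$ are $-r_i$ and the two numbers $f_j(R_i)$ with $j\neq i$. At a planar point $q\in\{x_j=0\}$ they are $f_j(q)$ and the eigenvalues of a $2\times2$ matrix with negative entries, which are real and simple. All of them are analytic in $\mu$.
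\end{proof}

In case $(c)$ the vertices $R_1$ and $R_2$ are saddle-nodes, and Theorem~\ref{thmA} does not apply. Instead we compute the first two Lyapunov quantities of $\Gamma$.

\begin{prop}\label{degenerate}
Suppose that case $(c)$ of Proposition~\ref{limits} occurs with $\mu_m=\mu_0$ for all $m$. Then $r_1=r_2=r_3$ and $X_{\mu_0}$ has no limit cycles.
\end{prop}

\begin{proof}
We rescale time so that $r_3=1$ and write $(x,y,z)$ for the coordinates. Put
\[
 \ell=1-x-y-z,\quad a=a_{13},\quad b=a_{23},\quad \alpha=r_1(a_{12}-1),\quad \beta=r_2(1-a_{21}).
\]
Then $0<a<1<b$ and $\alpha,\beta>0$, and the system reads
\begin{equation}\label{deg}
 \frac{\dot x}{x}=r_1\ell-\alpha y+r_1(1-a)z,\qquad \frac{\dot y}{y}=r_2\ell+\beta x-r_2(b-1)z,\qquad \frac{\dot z}{z}=\ell.
\end{equation}
Integrating these equations over $\gamma_m$ and eliminating the integral of $z$ gives
\begin{equation}\label{balance}
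 \beta r_1(1-a)\oint x\,dt=\alpha r_2(b-1)\oint y\,dt.
\end{equation}

We fix three sections along $\Gamma$. The first lies shortly before $R_1$. The second is $\{y=y_*\}$, through a point $u_*\in\Gamma$ shortly after $R_1$. The third lies shortly after $R_2$. Let $\gamma_m$ cross them at consecutive times $t_-<0<t_+$, and put $\zeta=z(0)$, which tends to $0$ as $m\to\infty$. Given a small $\varepsilon>0$, we choose the sections so that $\gamma_m$ stays within distance $\varepsilon$ of $R_1$ on $[t_-,0]$, and within distance $\varepsilon$ of $R_2$ on $[0,t_+]$ except for an initial interval of bounded length. The estimates below are uniform in $m$.

The quotient $\dot x/x$ does not vanish at $R_2$ or $R_3$, and $\dot y/y$ does not vanish at $R_1$ or $R_3$. Hence the integral of $x$ over the part of the period outside $[t_-,0]$ is $O(1)$, and so is the integral of $y$ outside $[0,t_+]$.

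\smallskip\noindent\emph{Step 1: the passage near $R_1$.} All integrals in this step are over $[t_-,0]$. In the plane $z=0$ the unstable manifold of $R_1$ is an analytic graph $x=\phi(y)$. The difference $\delta=x-\phi(y)$ satisfies $\dot\delta=-(r_1+O(\varepsilon))\delta+O(z)$, whereas $\dot z/z=O(\varepsilon)$. Therefore $\delta=O(z)$ on $[t_-,0]$. Define
\[
 \psi_1(x,y)=x^{1/r_1}\exp\left(\frac{\alpha}{r_1}\int_0^y\frac{d\eta}{f_2(\phi(\eta),\eta,0)}\right),\qquad K_1=\psi_1(u_*).
\]
By \eqref{deg} we have $\dot\psi_1/\psi_1=\ell+(1-a)z+O\big(y(|\delta|+z)\big)$. In particular $\dot\psi_1=\ell\psi_1$ on the edge, while along $\gamma_m$
\[
 \frac{d}{dt}\frac{\psi_1}{z}=(1-a)x^{1/r_1}+O(y).
\]
At time $0$ we have $(x,y)=u_*+O(\zeta)$. Consequently
\begin{equation}\label{first}
 (1-a)\int x^{1/r_1}dt=\frac{K_1}{\zeta}+O(1).
\end{equation}

Now put $w=1-x-az$. Up to terms $O(y)$, whose integrals are bounded,
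\[
 \frac{\dot x}{x}=r_1w,\qquad \frac{\dot z}{z}=w+(a-1)z,\qquad w\dot w=-(r_1x+az)w^2-a(a-1)z^2w.
\]
The first two relations give $\int w\,dt=O(1)$ and $(1-a)\int z\,dt=\log(1/\zeta)+O(1)$. The third relation, and the second multiplied by $z$, give
\[
 \int w^2dt\leqslant O(1)+K\varepsilon\int z^2dt,\qquad \int z^2dt\leqslant O(1)+K\int w^2dt,
\]
with $K$ independent of $\varepsilon$. For $\varepsilon$ small both integrals are thus bounded. Hence
\[
 \int(1-x)\,dt=\frac{a}{1-a}\log\frac1\zeta+O(1),\qquad \int(1-x)^2dt=O(1).
\]
Since $x^{1/r_1}=x+(1-1/r_1)(1-x)+O((1-x)^2)$, it follows from \eqref{first} that
\begin{equation}\label{intx}
 (1-a)\oint x\,dt=\frac{K_1}{\zeta}-\Big(1-\frac1{r_1}\Big)a\log\frac1\zeta+O(1).
\end{equation}

\smallskip\noindent\emph{Step 2: the passage near $R_2$.} In the plane $z=0$ the point $R_2$ is a hyperbolic sink. On its basin in that plane we define the analytic function
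\[
 \psi_2(u)=\exp\Big(-\int_0^\infty\ell(\varphi_t(u))\,dt\Big),\qquad K_2=\psi_2(u_*).
\]
It satisfies $\dot\psi_2=\ell\psi_2$ on $z=0$, and $\psi_2(0,y)=y^{1/r_2}$. Viewing $\psi_2$ as a function of $(x,y)$, we get on $[0,t_+]$
\[
 \frac{d}{dt}\frac{\psi_2}{z}=\psi_2-r_1ax\,\partial_x\psi_2-r_2by\,\partial_y\psi_2=(1-b)y^{1/r_2}+O(x).
\]
So $(b-1)\int_0^{t_+}y^{1/r_2}dt=K_2/\zeta+O(1)$. The second half of Step 1 now applies with $w=1-y-bz$. It gives $\int_0^{t_+}(1-y)\,dt=\frac{b}{b-1}\log(1/\zeta)+O(1)$ and $\int_0^{t_+}(1-y)^2dt=O(1)$. Therefore
\begin{equation}\label{inty}
 (b-1)\oint y\,dt=\frac{K_2}{\zeta}-\Big(1-\frac1{r_2}\Big)b\log\frac1\zeta+O(1).
\end{equation}

\smallskip\noindent\emph{Step 3: the two quantities.} Put $k_1=\beta(r_1-1)$ and $k_2=\alpha(r_2-1)$, and define
\[
 d_1=\beta r_1K_1-\alpha r_2K_2,\qquad d_2=ak_1-bk_2.
\]
Substituting \eqref{intx} and \eqref{inty} in \eqref{balance} gives $d_1/\zeta-d_2\log(1/\zeta)=O(1)$. Since $\zeta\to0$, we conclude that $d_1=d_2=0$.

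Consider now the connection from $R_1$ to $R_2$, passing through $u_*$ at time $0$, and put $W(t)=\exp(-\int_0^t\ell)$ along it. The product $\psi_iW$ is constant where it is defined, so $W(-\infty)=K_1$ and $W(+\infty)=K_2$. On this connection
\[
 \frac{d}{dt}\big((\beta x+\alpha y)W\big)=(k_1x+k_2y)\ell W,\qquad \dot W=-(x+y+\ell)\ell W.
\]
Define
\[
 A_1=\int_\R x\ell W\,dt-K_1,\qquad A_2=\int_\R y\ell W\,dt+K_2.
\]
Integrating the two identities over $\R$ yields
\[
 k_1A_1+k_2A_2=-d_1=0,\qquad A_1+A_2=-\int_\R\ell^2W\,dt\leqslant0.
\]
Moreover $\dot\ell=-(r_1x+r_2y)\ell+(\alpha-\beta)xy$ and $\ell$ is bounded, so $\ell$ has the sign of $\alpha-\beta$ along the whole connection. If $\ell\leqslant0$ then $A_1<0$. If $\ell\geqslant0$ then $A_2>0$, and again $A_1<0$. Hence
\[
 bA_1+aA_2=(b-a)A_1+a(A_1+A_2)<0.
\]
The equality $d_2=0$ says that $(k_1,k_2)$ is a multiple of $(b,a)$. As $k_1A_1+k_2A_2=0$, this multiple is zero. Thus $r_1=r_2=1$.

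With these values, \eqref{deg} has the first integral
\[
 H=\frac{\beta x+\alpha y}{z}-(b-1)\log\frac xz-(1-a)\log\frac yz.
\]
The quotients $(x/z,y/z)$ identify the interior of $\Sigma$ with the open quadrant, on which $H$ is proper and strictly convex. Its minimum is a singular point, so it is $p$. The other level sets are closed curves without singular points. They are therefore periodic orbits, and none of them is isolated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We first reduce both assertions to the case \eqref{standing}.

For $(a)$ we may assume that there is a periodic orbit $\gamma$. It surrounds a singular point in the interior of $\Sigma$, which is a positive solution of $Ax=\one$. If $\det A=0$, that point lies on a segment of singular points reaching the boundary of the octant. This segment is contained in $\Sigma$ and would have to cross $\gamma$, which is impossible. So \eqref{standing} holds.

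For $(b)$ we may assume that periodic orbits exist for parameters arbitrarily close to $\mu_0$. Their time averages accumulate at a solution of $Ax=\one$ in $\R^3_+$, which is positive by hypothesis. If $\det A=0$, a line of solutions through it would meet the boundary of the octant, against the hypothesis. So \eqref{standing} holds again.

We now prove $(b)$. Case $(c)$ of Proposition~\ref{limits} cannot occur, because no row of $A$ equals $\one$. Each of the finitely many polycycles in the other two cases has, by Theorem~\ref{thmA}, a neighbourhood containing a bounded number of simple limit cycles for $\mu$ near $\mu_0$. By Proposition~\ref{limits} there is $T_*$ such that, for $\mu$ near $\mu_0$, every periodic orbit of period greater than $T_*$ is a simple orbit in one of these neighbourhoods. Lemma~\ref{short} bounds the number of the remaining limit cycles.

To prove $(a)$ we argue in the same way with $\mu=\mu_0$ fixed. The only new possibility is that a sequence of periodic orbits falls under case $(c)$ of Proposition~\ref{limits}. In that case there are no limit cycles at all, by Proposition~\ref{degenerate}.
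\end{proof}

\end{document}
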